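\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{\bf\Large The Large Eigenvalues of Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum spectral radius of planar and of outerplanar graphs is now known for every order. In this article we determine how large any number of eigenvalues can be simultaneously. For all $k$ and all $\mu_1\geq\dots\geq\mu_k\geq\frac32$, the least order of a planar graph with $\lambda_i\geq\mu_i$ for $1\leq i\leq k$ is $\frac12\sum_i(\mu_i-\frac32)^2+O(k)$. In particular, the maximum of $\lambda_k$ over planar graphs on $n$ vertices is $\sqrt{2n/k}+\frac32+O(\sqrt{k/n})$, uniformly in $k$. A formula of the latter kind holds in every proper minor-closed class that contains all stars and is closed under disjoint unions. For fixed $k$ and large $n$ divisible by $k$, we show that $k$ disjoint equal fans uniquely maximize $\lambda_k$ among outerplanar graphs. We also disprove a conjecture of Brooks, Gu, Hyatt, Linz and Lu for every odd $k\geq3$.
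\end{abstract}

Let $\lambda_1(G)\geq\dots\geq\lambda_n(G)$ be the adjacency eigenvalues of a graph $G$ on $n$ vertices. The problem of describing these numbers for planar graphs was raised by Schwenk and Wilson \cite{SW78} in 1978, and most of the work since then has concerned $\lambda_1$. After bounds of Hong \cite{H88} and of Cao and Vince \cite{CV93}, Ellingham and Zha \cite{EZ00} proved $\lambda_1\leq2+\sqrt{2n-6}$. Cvetkovi\'c and Rowlinson \cite{CR90} conjectured that the fan $F_n:=K_1\vee P_{n-1}$ is extremal among outerplanar graphs. Boots and Royle \cite{BR91} and Cao and Vince \cite{CV93} conjectured that $K_2\vee P_{n-2}$ is extremal among planar graphs. Tait and Tobin \cite{TT17} proved both conjectures for large $n$, and the remaining orders were settled by Lin and Ning \cite{LN21} and by Liu, Ning and Wang \cite{LNW26}, respectively. For $\lambda_1$ in other minor-closed classes, see \cite{T19,ZL22,ZFL24}.

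Less is known about the other eigenvalues. For trees, $\lambda_k$ was studied by Hong \cite{H86} and Shao \cite{S95}. For sparse graphs, Mohar \cite{M13} related the presence of many large eigenvalues to that of many large degrees. Wang and Guo \cite{WG26} treated $\lambda_2$ for planar graphs and other classes, using the two sign classes of a second eigenvector; see also \cite{LLYY26}. For planar graphs and $k\geq3$, the trace of $A^2$ gives $\lambda_k\leq\sqrt{6n/k}$, and we have not found the correct leading term in the literature.

The closest earlier work is that of Brooks, Gu, Hyatt, Linz and Lu \cite{BGHLL}. For fixed $k$, they proved that the maximum of $\lambda_k$ over connected outerplanar graphs is $\sqrt{n/k}+1+O(n^{-1/2})$. They solved the case $k=2$ exactly for large $n$, and proposed the following.

\begin{conj}[Brooks, Gu, Hyatt, Linz, Lu \cite{BGHLL}]\label{Conj}
For fixed $k$ and large $q$, the maximum of $\lambda_k$ over connected outerplanar graphs on $kq+1$ vertices is $\lambda_1(F_q)$. Moreover, every extremal graph has a vertex whose deletion leaves $k$ copies of $F_q$.
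\end{conj}

Our main result describes all the large eigenvalues of a planar graph at once. By the results above, an eigenvalue $\mu$ alone requires $\frac12(\mu-\frac32)^2+O(1)$ vertices. We show that these costs add up, whatever the number and the relative sizes of the eigenvalues. Write $x_+=\max\{x,0\}$.

\begin{thm}\label{Thm-Planar}
There is an absolute constant $C$ such that, for every planar graph on $n$ vertices and every $1\leq k\leq n$,
\[
\sum_{i=1}^k\Big(\lambda_i-\frac32\Big)_+^2\leq2n+Ck .
\]
For all $\mu_1\geq\dots\geq\mu_k\geq\frac32$, the least order of a planar graph with $\lambda_i\geq\mu_i$ for all $i\leq k$ is $\frac12\sum_i(\mu_i-\frac32)^2+O(k)$. For outerplanar graphs, the corresponding statements are $\sum_{i\leq k}(\lambda_i-1)_+^2\leq n+Ck$ and least order $\sum_i(\mu_i-1)^2+O(k)$, where $\mu_k\geq1$. All implied constants are absolute.
\end{thm}

Theorem \ref{Thm-Planar} is a special case of a result on minor-closed classes. Let $\cG$ be a proper minor-closed class containing all stars, and let $\gamma\geq1$ be the largest integer such that $K_{\gamma,\ell}\in\cG$ for all $\ell$. The class $\cF=\{F:\overline{K_\gamma}\vee F\in\cG\}$ is minor-closed. Let $\theta$ be the limit, as $\ell\to\infty$, of the largest average degree of a graph of order $\ell$ in $\cF$ (see Lemma \ref{Lem-Density}), and put
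\[
c=\frac{\gamma-1+\theta}{2}.
\]
For example, $(\gamma,c)$ is $(1,1)$ for outerplanar graphs, $(2,\frac32)$ for planar graphs and for graphs on any fixed surface, and $(r-2,\frac{r-3}2)$ for $K_r$-minor-free graphs.

\begin{thm}\label{Thm-Main}
There is a constant $C=C(\cG)$ such that the following hold for every $G\in\cG$ on $n$ vertices and every $1\leq k\leq n$.

(i) If $\gamma\leq2$, then $\sum_{i=1}^k(\lambda_i-c)_+^2\leq\gamma n+Ck$.

(ii) For every $\gamma$, we have $\frac1k(\lambda_1+\dots+\lambda_k)\leq\sqrt{\gamma n/k}+c+C\sqrt{k/n}$.

\noindent In the other direction:

(iii) If $\cG$ is closed under disjoint unions and $\mu_1\geq\dots\geq\mu_k\geq c$, then some graph in $\cG$ of order at most $\frac1\gamma\sum_i(\mu_i-c)^2+Ck$ has $\lambda_i\geq\mu_i$ for all $i\leq k$.
\end{thm}

Parts (i) and (iii) give Theorem \ref{Thm-Planar}. Taking equal $\mu_i$ in (iii) and adding isolated vertices shows that (ii) is sharp. Thus, if $\cG$ is closed under disjoint unions, the maxima of $\lambda_k$ and of $\frac1k(\lambda_1+\dots+\lambda_k)$ over graphs of order $n$ in $\cG$ are both
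\[
\sqrt{\gamma n/k}+c+O(\sqrt{k/n}),\qquad\text{uniformly for }1\leq k\leq n.
\]

For outerplanar graphs we also obtain exact results. Part (i) below extends the Cvetkovi\'c--Rowlinson theorem, for large order, to every eigenvalue. Its cases $k=1$ and $k=2$ are in \cite{TT17} and \cite{BGHLL}.

\begin{thm}\label{Thm-Exact}
Let $k$ be fixed and let $q$ be sufficiently large.

(i) Among all outerplanar graphs on $kq$ vertices, $\lambda_k$ is uniquely maximized by the disjoint union $kF_q$.

(ii) If $k\geq3$ is odd, some connected outerplanar graph on $kq+1$ vertices has $\lambda_k>\lambda_1(F_q)$. Hence Conjecture \ref{Conj} is false.
\end{thm}

We now fix notation and collect four lemmas. For $X\subseteq V(G)$, put $N_X(v)=N(v)\cap X$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $P\preceq Q$ if $Q-P$ is positive semidefinite. The operator norm of a $0$--$1$ matrix is at most the geometric mean of its largest row sum and its largest column sum. Fix $m$ with $K_{\gamma+1,m}\notin\cG$. Every graph in $\cF$ then has maximum degree less than $m$. Until the end of the proof of Theorem \ref{Thm-Main}, implied constants depend only on $\cG$ unless stated otherwise.

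\begin{lem}[Mader \cite{M67}; Kapadia, Norin {\cite[Theorem 1.3]{KN20}}]\label{Lem-Density}
There is an integer $d\geq1$ such that $e(G)\leq d|V(G)|$ for all $G\in\cG$. The largest number of edges of a graph of order $\ell$ in $\cF$ is $\theta\ell/2+O(1)$.
\end{lem}

For planar and outerplanar graphs this is elementary: the graphs in $\cF$ have maximum degree at most $2$ and include all paths, so $\theta=2$. The next lemma is a standard counting argument; compare \cite{OOW19}.

\begin{lem}\label{Lem-Count}
Let $G\in\cG$ and $X\subseteq V(G)$. There are $O(|X|)$ distinct nonempty sets $N_X(v)$ with $v\notin X$. There are $O(|X|)$ vertices $v\notin X$ with $|N_X(v)|>\gamma$.
\end{lem}
\begin{proof}
Choose a maximal set $J$ of vertices outside $X$, together with distinct pairs of vertices, one inside $N_X(v)$ for each $v\in J$. These pairs are the edges of a minor $G'$ of $G$ with vertex set $X$, so $|J|\leq d|X|$. By maximality, $N_X(v)$ is a clique of $G'$ for every $v\notin X\cup J$. Since $G'$ is $2d$-degenerate, it has at most $2^{2d}|X|$ nonempty cliques. Finally, a set of size greater than $\gamma$ equals $N_X(v)$ for fewer than $m$ vertices $v$.
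\end{proof}

The third lemma is a form of Klein's trace inequality.

\begin{lem}\label{Lem-Taylor}
Let $P,E$ be real symmetric matrices, and let $f$ have a $\Lambda$-Lipschitz derivative. Then
$\tr f(P+E)\leq\tr f(P)+\tr(f'(P)E)+\frac\Lambda2\|E\|_F^2$.
\end{lem}
\begin{proof}
Let $(\phi_i)$ and $(\psi_j)$ be orthonormal eigenbases of $P+E$ and $P$, with eigenvalues $\alpha_i$ and $\beta_j$. Multiply
\[
f(\alpha_i)\leq f(\beta_j)+f'(\beta_j)(\alpha_i-\beta_j)+\tfrac\Lambda2(\alpha_i-\beta_j)^2
\]
by $\langle\phi_i,\psi_j\rangle^2$ and sum over $i,j$, using $\langle\phi_i,E\psi_j\rangle=(\alpha_i-\beta_j)\langle\phi_i,\psi_j\rangle$.
\end{proof}

Call a symmetric matrix $M$ \emph{diagonally dominant} if $M_{uu}\geq\sum_{v\neq u}|M_{uv}|$ for all $u$. The last lemma uses the classical integral formula for fractional powers.

\begin{lem}\label{Lem-Root}
If $M$ is diagonally dominant, then so is $M^{1/2}$.
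\end{lem}
\begin{proof}
Note that $M$ is positive semidefinite. Let $s>0$. Looking at a largest coordinate of $z$ gives $\|(M+sI)z\|_\infty\geq s\|z\|_\infty$. Hence every row of $s(M+sI)^{-1}$ has absolute sum at most $1$, and $I-s(M+sI)^{-1}$ is diagonally dominant. Now use
\[
M^{1/2}=\frac1\pi\int_0^\infty\big(I-s(M+sI)^{-1}\big)s^{-1/2}\,ds.\qedhere
\]
\end{proof}

\vspace{0.3cm}
\noindent{\bf Proof of Theorem \ref{Thm-Main}.}
The plan is to compare $G$ with the bipartite graph between its vertices of large degree and the rest. Claims \ref{Claim-Structure} and \ref{Claim-Trace} make this comparison for a general test function. Parts (i) and (ii) then follow from two choices of that function.

Let $A=A(G)$, let $H\subseteq V(G)$, and put $L=V(G)\setminus H$ and $h=|H|$. Call $v\in L$ \emph{poor}, \emph{full} or \emph{rich} according as $|N_H(v)|$ is less than, equal to or greater than $\gamma$. Let $p$ be the number of poor vertices. The \emph{type} of a full vertex $v$ is $N_H(v)$. An edge of $G[L]$ is \emph{regular} if its ends are full and of the same type, and \emph{irregular} otherwise. The regular edges form a graph of maximum degree less than $m$.

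\begin{claim}\label{Claim-Structure}
There are $O(h)$ types, $O(h)$ rich vertices, $O(h)$ edges between $H$ and the rich vertices, and $O(h+p)$ irregular edges.
\end{claim}
\begin{proof}
The first three statements follow from Lemmas \ref{Lem-Density} and \ref{Lem-Count}. For the last, take a maximal matching among the edges that join full vertices of different types. Contracting such an edge produces a vertex with more than $\gamma$ neighbors in $H$. By Lemma \ref{Lem-Count}, applied to the resulting minor, the matching has $O(h)$ edges.

Let $X$ consist of $H$, the poor and rich vertices, and the ends of the matching edges. Then $|X|=O(h+p)$, and every irregular edge has an end in $X\setminus H$. If its other end is outside $X$, that end is full and so has more than $\gamma$ neighbors in $X$. By Lemma \ref{Lem-Count}, all irregular edges therefore lie within a set of $O(h+p)$ vertices. Now apply Lemma \ref{Lem-Density}.
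\end{proof}

For $v\in L$, let $a_v\in\mathbb R^H$ be the indicator vector of $N_H(v)$ if $v$ is not rich, and let $a_v=0$ if $v$ is rich. Let $B$ be the $L\times H$ matrix with rows $a_v^T$, and put $M=B^TB$. Let $\sigma_j$ be the nonzero singular values of $B$, with orthonormal right and left singular vectors $x_j\in\mathbb R^H$ and $y_j\in\mathbb R^L$. There are at most $h$ of them, and
\begin{equation}\label{eq-trace}
\sum_j\sigma_j^2=\|B\|_F^2\leq\gamma n-p.
\end{equation}
Let $Y=A(G[H])$ and $W=A(G[L])$. Vectors and matrices are extended by zeros to $V(G)$ when needed. Put $\xi_j=x_j^TYx_j-(\gamma-1)$. Since $\|Y\|_F^2\leq2dh$, we have
\begin{equation}\label{eq-xi}
\sum_j\xi_j^2=O(h).
\end{equation}

\begin{claim}\label{Claim-Trace}
Suppose that every vertex of $L$ has degree at most $D$. Let $t\geq1$ satisfy $t^2\geq8dD$, and put $\eta=1/t+D/t^2$. Let $f$ be a convex function that vanishes on $(-\infty,2t]$ and has a $\Lambda$-Lipschitz derivative. Then
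\[
\tr f(A-cI)\leq\sum_jf(\sigma_j)+\frac12\sum_jf'(\sigma_j)\xi_j+O\big(\Lambda(h+\eta p)\big),
\]
where the implied constant depends only on $\cG$.
\end{claim}
\begin{proof}
Write $A=A_0+Y+W+E_0$. Here $A_0$ is the adjacency matrix of the bipartite graph defined by $B$, and $E_0$ records the edges between $H$ and the rich vertices. The nonzero eigenvalues of $A_0$ are $\pm\sigma_j$, with eigenvectors $(x_j\pm y_j)/\sqrt2$. As in \cite{Ha06}, orienting $G[L]$ with out-degrees at most $2d$ gives $\|W\|\leq2\sqrt{2dD}\leq t$.

Let $\Pi$ be the spectral projection of $A_0$ for the interval $[-t,t]$, and let $\Pi'=I-\Pi$. Since $\Pi(W-cI)\Pi\preceq t\Pi$, we have
\[
A-cI\preceq A_0+t\Pi+E,\qquad E:=Y+E_0+(W-\Pi W\Pi)-c\Pi'.
\]

We first bound $\|E\|_F$. The matrices $Y$, $E_0$ and $c\Pi'$ have squared Frobenius norm $O(h)$. As $W-\Pi W\Pi=W\Pi'+\Pi'W\Pi$,
\[
\|W-\Pi W\Pi\|_F^2\leq4\|W\Pi'\|_F^2=4\sum_{\sigma_j>t}\|Wy_j\|^2.
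\]
Split $W=W_1+W_2$ into its regular and irregular edges. Since $\|W_1\|\leq m$, we have $\sum_j\|W_1y_j\|^2=O(h)$. If $v$ meets $r_v$ irregular edges, row $v$ of $W_2B$ has squared norm at most $\gamma r_v^2\leq\gamma Dr_v$. Using $y_j=Bx_j/\sigma_j$ and Claim \ref{Claim-Structure}, we get
\[
\sum_{\sigma_j>t}\|W_2y_j\|^2\leq t^{-2}\|W_2B\|_F^2=O\big(D(h+p)/t^2\big).
\]
Hence $\|E\|_F^2=O(h+\eta p)$.

The function $f$ is nondecreasing, so $\tr f(A-cI)\leq\tr f(A_0+t\Pi+E)$. As $f$ vanishes up to $2t$, adding $t\Pi$ to $A_0$ changes neither $f(A_0)$ nor $f'(A_0)$. If $f'(\sigma_j)\neq0$, then $\Pi$ annihilates $x_j+y_j$. Also $y_j$ vanishes on the rich vertices, so $(x_j+y_j)^TE_0(x_j+y_j)=0$. Lemma \ref{Lem-Taylor} now gives
\begin{equation}\label{eq-first}
\begin{split}
\tr f(A-cI)\leq{}&\sum_jf(\sigma_j)+\frac12\sum_jf'(\sigma_j)\big(x_j^TYx_j+y_j^TWy_j-2c\big)\\
&+O\big(\Lambda(h+\eta p)\big).
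\end{split}
\end{equation}

It remains to handle the terms with $W$. The matrix $\Phi=\sum_jf'(\sigma_j)\sigma_j^{-2}x_jx_j^T$ is positive semidefinite and has norm at most $\Lambda/t$. Moreover,
\[
\sum_jf'(\sigma_j)\,y_j^TWy_j=\tr(\Phi B^TWB)=2\sum_{vw\in E(G[L])}a_v^T\Phi a_w.
\]
Each term of the last sum is $O(\Lambda/t)$ in absolute value. If $\ell$ vertices have a given type, they induce a graph in $\cF$, which has at most $\theta\ell/2+O(1)$ edges. All these edges give the same nonnegative term. By Claim \ref{Claim-Structure}, the displayed quantity is therefore at most
\[
\theta\sum_{v\in L}a_v^T\Phi a_v+O\big(\Lambda(h+p)/t\big)=\theta\sum_jf'(\sigma_j)+O\big(\Lambda(h+p)/t\big).
\]
Substituting this in (\ref{eq-first}) and using $2c-\theta=\gamma-1$ proves the claim.
\end{proof}

We now prove (i), so let $\gamma\leq2$. Let $D$ be a large even constant, and let $T=2t$ be a constant that is large in terms of $D$. Let $H$ be the set of vertices of degree greater than $D$, and put
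\[
S=\sum_j\min\{\sigma_j,T\}^2.
\]
The next claim provides the slack that will absorb the error $O(h)$.

\begin{claim}\label{Claim-Slack}
$S\geq Dh/8$.
\end{claim}
\begin{proof}
Only $O(h)$ edges meeting $H$ are missing from $B$. As $D$ is large, there is a set $H_1$ of at least $h/2$ columns of $B$, each with at least $D/2$ ones. For each of these columns choose $D/2$ rows containing a one in it, and let $L_1$ be the set of chosen rows. These rows contain at most $\gamma|H_1|D/2$ ones in total. So at least half of the columns in $H_1$ have at most $\gamma D$ ones in $L_1$.

Let $B'$ be the submatrix formed by these columns and the rows in $L_1$. Then $\|B'\|^2\leq\gamma^2D\leq T^2$ and $\|B'\|_F^2\geq Dh/8$. The ordered singular values of $B$ dominate those of $B'$, so $S\geq\|B'\|_F^2$.
\end{proof}

Apply Claim \ref{Claim-Trace}, with $\Lambda=4$, to
\[
g(x)=\begin{cases}0,&x\leq T,\\ 2(x-T)^2,&T\leq x\leq2T,\\ x^2-2T^2,&x\geq2T.\end{cases}
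\]
For $\sigma\geq0$ we have $g(\sigma)\leq\sigma^2-\min\{\sigma,T\}^2$ and $|g'(\sigma)-2\sigma|\leq2\min\{\sigma,T\}$. By (\ref{eq-trace}) and (\ref{eq-xi}),
\[
\sum_jg(\sigma_j)\leq\gamma n-p-S,\qquad
\frac12\sum_jg'(\sigma_j)\xi_j\leq\sum_j\sigma_j\xi_j+\frac S2+O(h).
\]
The key point is that
\[
\sum_j\sigma_j\xi_j=\tr(M^{1/2}Y)-(\gamma-1)\tr M^{1/2}\leq0.
\]
Indeed, if $\gamma=1$, then $M$ is diagonal and $\tr(M^{1/2}Y)=0$. If $\gamma=2$, then every row of $B$ has at most two ones, so $M$ is diagonally dominant. Lemma \ref{Lem-Root} then gives $\tr(M^{1/2}Y)\leq\sum_{u\neq v}|(M^{1/2})_{uv}|\leq\tr M^{1/2}$.

Consequently $\tr g(A-cI)\leq\gamma n-p-Dh/16+C_1(h+\eta p)$, where $C_1$ is independent of $D$ and $T$. Choose $D\geq32C_1$, and then $T$ so large that $C_1\eta\leq\frac12$. We obtain
\begin{equation}\label{eq-stable}
\tr g(A-cI)\leq\gamma n-\frac p2-\frac{Dh}{32}.
\end{equation}
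Since $g\geq0$ and $x_+^2\leq g(x)+2T^2$, part (i) follows.

\medskip
Next we prove (ii). Put $\tau=\frac12\sqrt{\gamma n/k}$. We always have $\frac1k\sum_{i\leq k}\lambda_i\leq\sqrt{2dn/k}$, so by enlarging $C$ we may assume that $\tau$ exceeds any given constant. For a symmetric matrix $P$, let $\tr P_+$ be the sum of its positive eigenvalues. This function of $P$ is subadditive. Since
\[
\sum_{i\leq k}\lambda_i\leq k(c+\tau)+\tr\big(A-(c+\tau)I\big)_+
\]
and $\gamma n/(4\tau)=k\tau$, the following claim proves (ii).

\begin{claim}
$\tr\big(A-(c+\tau)I\big)_+\leq\gamma n/(4\tau)+O(k/\tau)$.
\end{claim}
\begin{proof}
Let $\delta$ be a small constant and $K$ a large one. Let $H$ and $X\subseteq H$ be the sets of vertices of degree greater than $D=\delta\tau^2$ and greater than $K\tau^2$, respectively. Then $h\leq2dn/D=O(k/\delta)$. Obtain $G'$ from $G$ by deleting all edges that meet $X$, and let $A'=A(G')$. From now on $p$, $B$, $Y$, $\sigma_j$ and $\xi_j$ refer to $G'$ and $H$. In particular, $\sigma_j^2\leq\gamma K\tau^2$.

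A vertex outside $H$ with a neighbor in $X$ is either rich in $G$ or poor in $G'$. Hence $\sum_{u\in X}d_G(u)=O(h+p)$. The deleted edges split into stars centered in $X$, and the only positive eigenvalue of $K_{1,\ell}$ is $\sqrt\ell$. For $K$ large, it follows that
\begin{equation}\label{eq-huge}
\tr(A-A')_+\leq\sum_{u\in X}\sqrt{d_G(u)}\leq\sum_{u\in X}\frac{d_G(u)}{\sqrt K\tau}\leq\frac{h+p}{8\tau}.
\end{equation}

Apply Claim \ref{Claim-Trace} to $G'$, with $t=\tau/4$, $\Lambda=1/\tau$ and
\[
f(x)=\begin{cases}0,&x\leq\tau/2,\\ (x-\tau/2)^2/(2\tau),&\tau/2\leq x\leq3\tau/2,\\ x-\tau,&x\geq3\tau/2.\end{cases}
\]
Note that $f(x)\geq(x-\tau)_+$. Define $s$ and $r$ by
\[
f(\sigma)=\frac{\sigma^2}{4\tau}-s(\sigma),\qquad f'(\sigma)=\frac{\sigma^2}{4\tau^2}+r(\sigma).
\]
On $[0,\tau/2]$ we have $s=\sigma^2/(4\tau)$ and $|r|=\sigma^2/(4\tau^2)$. On $[\tau/2,3\tau/2]$ we have $s\geq\tau/16$ and $|r|\leq1$. For $\sigma\geq3\tau/2$ we have $s=(\sigma-2\tau)^2/(4\tau)$ and $|r|=|\sigma-2\tau|(\sigma+2\tau)/(4\tau^2)$. Thus $r(\sigma_j)^2\leq C_Ks(\sigma_j)/\tau$ for a constant $C_K$ depending on $K$, and so
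\[
\tfrac12|r(\sigma_j)\xi_j|\leq s(\sigma_j)+C_K\xi_j^2/\tau.
\]
Moreover, since each $a_v$ has at most $\gamma$ ones,
\[
\sum_j\sigma_j^2\xi_j=\sum_{v\in L}\big(a_v^TYa_v-(\gamma-1)\|a_v\|^2\big)\leq0.
\]
Together with (\ref{eq-trace}) and (\ref{eq-xi}), this gives
\[
\tr\big(A'-(c+\tau)I\big)_+\leq\frac{\gamma n-p}{4\tau}+O\Big(\frac{(C_K+1)h}\tau\Big)+O\Big(\frac{\eta p}\tau\Big),
\]
where $\eta=4/\tau+16\delta$. For $\delta$ small and $\tau$ large, the last term is at most $p/(8\tau)$. Adding (\ref{eq-huge}) proves the claim.
\end{proof}

Finally we prove (iii). Given $\ell\geq1$, take a graph in $\cF$ of order $\ell+\gamma$ with as many edges as possible. In its join with $\overline{K_\gamma}$, contract $\gamma$ of its vertices into the $\gamma$ vertices of $\overline{K_\gamma}$, one into each. This yields $K_\gamma\vee F\in\cG$, where $F$ has order $\ell$ and average degree at least $\theta-O(1/\ell)$. The quotient matrix of the two parts gives
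\[
\lambda_1(K_\gamma\vee F)\geq\sqrt{\gamma\ell}+c-O(1/\ell).
\]
This is at least $\mu_i$ when $\ell=\lceil(\mu_i-c)^2/\gamma\rceil+C_2$, for a suitable constant $C_2$. The disjoint union of these $k$ graphs is as required. \hfill$\blacksquare$

\vspace{0.4cm}
\noindent{\bf Proof of Theorem \ref{Thm-Exact}.}
Here $\gamma=c=1$, and implied constants may depend on $k$. We use that an outerplanar graph contains no subdivision of $K_{2,3}$, and that each of its neighborhoods induces a linear forest. The walk expansion below is in the spirit of \cite{LLLW22,BGHLL}.

Put $\lambda=\lambda_1(F_q)$. Let $w_i$ be the number of walks of length $i$ in $P_{q-1}$. Then $w_0=q-1$, $w_1=2(q-2)$ and $w_i=2^iq-O((i+1)2^i)$. The eigenvalue equations of $F_q$ give $\lambda^2=\sum_{i\geq0}w_i\lambda^{-i}$, so $(\lambda-1)^2=q+o(1)$.

Given a graph $G$ and a set $H$ with $\|W\|<\lambda$, let $B$ now record \emph{all} edges between $L$ and $H$. Define
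\[
Q_i=B^TW^iB-w_iI,\qquad N=\lambda Y+\sum_{i\geq0}\lambda^{-i}Q_i.
\]
Then $N/\lambda=Y-\lambda I+B^T(\lambda I-W)^{-1}B$ is the Schur complement of the negative definite block $W-\lambda I$ in $A-\lambda I$. Hence the number of eigenvalues of $G$ that are at least $\lambda$ equals the number of nonnegative eigenvalues of $N$.

For (i), let $G$ be outerplanar of order $kq$ with $\lambda_k(G)\geq\lambda$. We must show that $G=kF_q$. For $u\in H$, let $d_u$ be the number of full vertices adjacent to $u$.

Suppose that $h,p=O(1)$ and that all degrees in $L$ are at most some $\Delta=O(1)$, where $\Delta\geq2$. By Claim \ref{Claim-Structure}, only $O(1)$ vertices of $L$ are not full or meet an irregular edge. Of the walks of length $i$ in $G[L]$, only $O((i+1)\Delta^i)$ meet such a vertex. The other walks stay within one type, which induces a linear forest. So for $u\neq u'$,
\begin{equation}\label{eq-Q}
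\begin{gathered}
0\leq(Q_i)_{uu'}\leq O\big((i+1)\Delta^i\big),\\
(Q_i)_{uu}\leq2^i(d_u-q)+O\big((i+1)\Delta^i\big).
\end{gathered}
\end{equation}

\begin{claim}\label{Claim-Hubs}
We can choose $H$ to be an independent set of $k$ vertices such that $d_u=q+O(1)$ for $u\in H$, (\ref{eq-Q}) holds, and $N$ is positive semidefinite.
\end{claim}
\begin{proof}
Start with the set $H$ from the proof of Theorem \ref{Thm-Main}(i). Since $\tr g(A-I)\geq kq-O(1)$, inequality (\ref{eq-stable}) gives $h,p=O(1)$. So (\ref{eq-Q}) holds, the off-diagonal entries of $N$ are $O(\lambda)$, and
\[
N_{uu}\leq(d_u-q)\frac\lambda{\lambda-2}+O(1).
\]
List $H$ as $u_1,u_2,\dots$ in nonincreasing order of $d_u$. As $N$ has at least $k$ nonnegative eigenvalues, its principal submatrix on $u_k,u_{k+1},\dots$ is not negative definite. Hence $d_{u_k}\geq q-O(\lambda)$. Since $\sum_ud_u\leq kq$, we get $d_{u_j}=O(\lambda)$ for $j>k$.

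The principal submatrix on $u_{k+1},u_{k+2},\dots$ is therefore $\preceq-\frac q2I$. Taking its Schur complement gives $N_{u_ku_k}+O(\lambda^2/q)\geq0$, so $d_{u_k}\geq q-O(1)$. It follows that $d_{u_j}=q+O(1)$ for $j\leq k$, and that all other vertices have degree $O(1)$.

Replace $H$ by $\{u_1,\dots,u_k\}$. Then (\ref{eq-Q}) still holds. The new matrix $N$ has order $k$, so it is positive semidefinite. Its diagonal entries are $O(1)$ and $N_{uu'}\geq\lambda Y_{uu'}$, which forces $Y=0$.
\end{proof}

We test $N$ against vector colorings, in the sense of \cite{KMS98}. Assign unit vectors $z_u$ to the vertices of $H$, with Gram matrix $Z$, and put $z_v=\sum_{u\in N_H(v)}z_u$ for $v\in L$. Since $|L|=k(q-1)$,
\[
\tr(Q_0Z)=\sum_{v\in L}\big(\|z_v\|^2-1\big),\qquad
\tr(Q_1Z)=2\sum_{vw\in E(G[L])}\langle z_v,z_w\rangle-2k(q-2).
\]
By (\ref{eq-Q}), we have $\tr(Q_1Z)\leq O(1)$ and
\[
0\leq\tr(NZ)\leq\tr(Q_0Z)+\lambda^{-1}\tr(Q_1Z)+O(\lambda^{-2}).
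\]
Thus, for large $q$, every assignment satisfies
\begin{equation}\label{eq-test}
\tr(Q_0Z)>-1,\quad\text{and}\quad\tr(Q_1Z)>-\tfrac12\ \text{ if }\ \tr(Q_0Z)=0.
\end{equation}

Call $v\in L$ \emph{private} if $|N_H(v)|=1$, and \emph{shared} if $|N_H(v)|=2$. Let $R$ be the multigraph on $H$ with one edge $N_H(v)$ for each shared vertex $v$.

\begin{claim}\label{Claim-Cactus}
Every vertex of $L$ is private or shared, and every block of $R$ with an edge is a triangle.
\end{claim}
\begin{proof}
Draw $G$ with its vertices on a circle and its edges as noncrossing chords. For distinct $v,w\in L$, a chord with ends in $N_H(v)$ cannot cross a chord with ends in $N_H(w)$. Otherwise two disjoint paths of $G$ would have alternating ends on the circle.

Suppose $k\geq3$. We can then dissect the convex hull of $H$ by noncrossing chords so that every set $N_H(v)$ of size two is a side of a region, and every larger one is the vertex set of a region. For a region with $\ell$ corners, $I-\frac12A(C_\ell)$ is the Gram matrix of unit vectors that sum to zero, with consecutive inner products $-\frac12$. The regions are joined along sides in a tree pattern, so these configurations can be glued one at a time by isometries. If $k\leq2$, simply use unit vectors at angle $2\pi/3$.

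In the resulting assignment, $\|z_v\|=1$ if $v$ is private or shared, and $z_v=0$ otherwise. The first statement now follows from (\ref{eq-test}).

The graph obtained by subdividing each edge of $R$ once is a subgraph of $G$. Hence every block of $R$ with an edge is a single edge or a cycle, possibly of length two. Choose vectors block by block. On a triangle use three vectors at mutual angles $2\pi/3$, which contributes $0$ to $\tr(Q_0Z)$. On any other block use a vector and its negative alternately. This contributes $-1$ for a single edge, $-\ell$ for an even cycle of length $\ell$, and $4-\ell$ for an odd cycle of length $\ell\geq5$. By (\ref{eq-test}), only triangles occur.
\end{proof}

\begin{claim}\label{Claim-Paths}
There are no shared vertices, and $N(u)$ induces a path for every $u\in H$.
\end{claim}
\begin{proof}
Choose the vectors so that $\langle z_u,z_{u'}\rangle=(-\frac12)^{\operatorname{dist}_R(u,u')}$, interpreted as $0$ for different components of $R$. This is possible because these numbers are the correlations of a uniformly random proper coloring of $R$ by the cube roots of unity. Then $\tr(Q_0Z)=0$.

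Let $\Gamma$ be the bipartite graph formed by the edges between $H$ and $L$. Its blocks are hexagons and pendant edges. Let $vw$ be an edge of $G[L]$. If $v$ and $w$ lie in different components of $\Gamma$, then $\langle z_v,z_w\rangle=0$.

Otherwise, $v$ and $w$ have a common neighbor in $H$. If not, a shortest $(v,w)$-path in $\Gamma$ has length at least $4$, and it meets some hexagon in a subpath of length $2$ or $3$. The rest of this path, the edge $vw$ and the hexagon then form a subdivision of $K_{2,3}$.

Put $\alpha_v=1$ for private vertices and $\alpha_v=\frac12$ for shared ones. For an edge $vw$ whose ends have a common neighbor in $H$, we have $\langle z_v,z_w\rangle=\alpha_v\alpha_w$, with one exception. If $v$ and $w$ are shared vertices of the same hexagon, the inner product is $-\frac12$. Discard these exceptional edges. Let $J_u$ be the remaining forest on $N(u)$, and put
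\[
\beta_u=\sum_{v\in N(u)}\alpha_v-\sum_{vw\in E(J_u)}\alpha_v\alpha_w.
\]
Since $\sum_{u\in H}\sum_{v\in N(u)}\alpha_v=k(q-1)$, we have $\tr(Q_1Z)\leq2\sum_{u\in H}(1-\beta_u)$.

Root each component of $J_u$ at a vertex with least $\alpha_v$, and charge each edge to its end farther from the root. We see that a component contributes $1$ to $\beta_u$ if all its vertices are private. It contributes $\frac12$ if it is a single shared vertex, and at least $\frac34$ in all other cases.

If $u$ lies on a hexagon, its two neighbors on that hexagon are in different components of $J_u$. Otherwise a path between them would give a subdivision of $K_{2,3}$. As $|N(u)|>2$, we get $\beta_u\geq\frac54$. If $u$ lies on no hexagon, $\beta_u$ is the number of components of $G[N(u)]$. The claim now follows from (\ref{eq-test}).
\end{proof}

Now $Q_0$ is an integer diagonal matrix of trace zero, and $0\leq N_{uu}\leq(Q_0)_{uu}+O(1/\lambda)$. So $Q_0=0$, and the closed neighborhoods of the vertices of $H$ induce $k$ disjoint copies of $F_q$. Thus $Q_1$ has zero diagonal, and $N_{uu}=O(\lambda^{-2})$. An edge between $N(u)$ and $N(u')$ with $u\neq u'$ would give $N_{uu'}\geq1/\lambda$, which is impossible as $N$ is positive semidefinite. Therefore $G=kF_q$, and (i) is proved.

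\medskip
For (ii), write $k=2r+1$. For each $1\leq j\leq r$, take two copies of $F_q$ with centers $u_j,u_j'$, and let $v_j,v_j'$ be one end of the path in each copy. Add a vertex $s_j$ adjacent to $u_j$ and $u_j'$, a vertex $b_j$ adjacent to $v_j$, and a vertex $b_j'$ adjacent to $v_j'$. Finally, take a fan $F_{q-3r+1}$ with center $u_0$, and join $u_0$ to all of $v_j,v_j',b_j,b_j'$.

The resulting graph $G$ is connected and has $r(2q+3)+q-3r+1=kq+1$ vertices. Its blocks are the last fan and $r$ further blocks. The $j$th of these has outer cycle
\[
u_0,\ b_j,\ v_j,\ \dots,\ u_j,\ s_j,\ u_j',\ \dots,\ v_j',\ b_j',\ u_0,
\]
where the dots follow the two paths. Its chords do not cross, so $G$ is outerplanar.

Let $\pi_j$ be the automorphism that exchanges the two halves of the $j$th block and fixes all other vertices. On the vectors negated by $\pi_j$, the matrix $A$ acts as the adjacency matrix of $F_q$ with one pendant edge added. This gives $r$ orthogonal eigenvectors with eigenvalue greater than $\lambda$. It remains to find $r+1$ more among the vectors fixed by all $\pi_j$.

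Take $H=\{u_0,u_1,u_1',\dots,u_r,u_r'\}$. Then $Y=0$ and $G[L]$ is a linear forest. Each $N(u)$ with $u\in H$ consists of a path on $q-O(1)$ private vertices and $O(1)$ other vertices. So the entries of $Q_i$ are $O((i+1)2^i)$, and $N=Q_0+O(1/\lambda)$. A direct count gives
\[
x^TQ_0x=x_{u_0}^2+\sum_{j=1}^r\big(x_{u_0}+x_{u_j}+x_{u_j'}\big)^2.
\]
This form is positive definite on the $(r+1)$-dimensional space where $x_{u_j}=x_{u_j'}$ for all $j$. For large $q$, the same holds for $N$. For $x\neq0$ in this space, the vector $\hat x=(x,(\lambda I-W)^{-1}Bx)$ is fixed by every $\pi_j$, and $\hat x^T(A-\lambda I)\hat x=x^TNx/\lambda>0$. This gives the remaining $r+1$ eigenvalues, so $\lambda_k(G)>\lambda$. \hfill$\blacksquare$

\section*{Concluding remarks}

The proofs in \cite{TT17,LN21,LNW26} study the Perron vector of an extremal graph and rely on its positivity. The proof of Theorem \ref{Thm-Main} uses no eigenvector of $G$. It bounds $\tr f(A-cI)$ for convex $f$, in the manner of the Lieb--Thirring inequalities for Schr\"odinger operators \cite{LT76}. The errors are then proportional to the number of vertices of large degree, and this is what makes the results uniform in $k$.

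The additivity in Theorem \ref{Thm-Planar} fails at the other end of the spectrum. Take vertices $a,b,b'$ and the edge $bb'$. Add $w$ common neighbors of $a$ and $b$, and $w$ common neighbors of $a$ and $b'$. This planar graph has $n=2w+3$ vertices, and its two least eigenvalues are $-\sqrt{3w}+\frac16+o(1)$ and $-\sqrt w-\frac12+o(1)$. Their squares sum to $2n+\Omega(\sqrt n)$. But every planar graph of order $n\geq3$ satisfies $\lambda_n^2\leq2n-4$ \cite{HS99}. So these two eigenvalues need far fewer vertices together than separately.

Several questions remain. We have not optimized the constants, we do not know whether Theorem \ref{Thm-Main}(i) holds for $\gamma\geq3$, and we have not settled Conjecture \ref{Conj} for even $k\geq4$. For planar graphs and $k\geq3$, our results determine the maximum of $\lambda_k$ only up to the effect of $O(1)$ vertices per eigenvalue. The exact analogue of Theorem \ref{Thm-Exact}(i) is open.

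\begin{prob}
For fixed $k$ and large $q$, does $k(K_2\vee P_{q-2})$ maximize $\lambda_k$ among planar graphs on $kq$ vertices?
\end{prob}

\end{document}
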